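\documentclass{PoS}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\title{Dispersion relations for $\omega/\phi\to3\pi$ and $\omega/\phi\to\pi^0\gamma^*$: a unique solution for every decay mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\ShortTitle{Unique solution of the dispersion relations for $\omega/\phi\to3\pi$}

\abstract{We recast the Khuri--Treiman equation for $\omega/\phi\to3\pi$ in a form that has no complex angular path, no pseudothreshold singularity and no principal value. For pion--pion P-wave phase shifts with an analytic numerator function, this gives an explicit bound on the rescattering operator that does not depend on the decay mass. For a phase shift that matches the physical one in the elastic region, the bound is below $0.78$. It follows that, at every decay mass, the once-subtracted amplitude exists, is unique up to normalization, and is the limit of a uniformly convergent iteration with a known error. The twice-subtracted equation has exactly two independent solutions. We also carry out the dispersion integral for the $\omega/\phi\to\pi^0\gamma^*$ transition form factor in terms of the decay amplitude, so that the same error control applies to it.}

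\begin{document}

\section{Introduction}

The decays $\omega/\phi\to3\pi$ are the standard benchmark for the Khuri--Treiman (KT) description of three-body rescattering~\cite{KT}, because a single $\pi\pi$ partial wave governs them. Schneider, Kubis and Niecknig~\cite{Source,V3pi,TFF} solved the KT equation by numerical iteration at the two physical masses. They obtained Dalitz plots that depend on the P-wave phase shift alone, and from the same amplitudes the $\omega/\phi\to\pi^0\gamma^*$ transition form factors. Later work has fitted twice-subtracted amplitudes to newer data~\cite{JPAComega,JPACphi} and has scanned the decay mass numerically~\cite{Stamen}.

These predictions presuppose that the equation has exactly one solution per subtraction constant. The Omn\`es form of the equation removes the known two-body ambiguity~\cite{AL}, after which uniqueness is expected~\cite{Bernard}. To our knowledge it has not been proved. Convergence of the iteration is not guaranteed either: it becomes a problem in heavier decays, where one instead inverts a discretized kernel~\cite{NK}. The difficulty is that in decay kinematics the angular average runs along a complex path and has a non-integrable singularity at the pseudothreshold. Pasquier inversion~\cite{Pasquier,Guo} and deformation of the dispersive contour~\cite{AP,GR} overcome this in numerical work, but their contours depend on the decay mass, and they have not led to a bound on the kernel.

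Here we derive such a bound, Eq.~(\ref{eq:bound}), for all decay masses at once. We show that it is smaller than one for a realistic phase shift, which proves existence, uniqueness and convergence. We then reduce the transition form factor to the single-variable decay amplitude, Eq.~(\ref{eq:TFF}). Three ideas come from earlier work: the relation between the KT kernel and the triangle graph~\cite{BK,Guo}, the analyticity of the integrand below the real axis~\cite{AP,GR}, and the observation that rescattering looks smallest when amplitudes are normalized at the $\rho$ peak~\cite{Stamen}. We keep the physical approximations of Ref.~\cite{Source}, namely elastic unitarity and the neglect of discontinuities beyond the P wave. All numbers below are evaluations of closed formulas.

\section{Solving the dispersion relations for $\omega/\phi\to3\pi$}

We denote the decay mass by $M$ and set $M_\pi=1$ except when quoting numbers. The decay amplitude is $\F(s)+\F(t)+\F(u)$ with $s+t+u=M^2+3$. The function $\F$ is analytic off the cut $[4,\infty)$, on which
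\begin{equation}\label{eq:unit}
{\rm disc}\,\F=2i\,\{\F+\hat\F\}\sin\delta\,e^{-i\delta}~,\qquad
\hat\F(s)=\frac{12}{\kappa^3}\int_{t_-}^{t_+}dt\,(t_+-t)(t-t_-)\F(t)~.
\end{equation}
Here $t_\pm=(M^2+3-s\pm\kappa)/2$, $\kappa=\sigma\lambda^{1/2}$, $\sigma=\sqrt{1-4/s}$ and $\lambda=(M^2-1-s)^2-4s$. The path from $t_-$ to $t_+$ avoids the cut, and physical masses are reached as $M^2+i\epsilon$ with $\epsilon\to0^+$~\cite{BK}. Solutions that vanish at infinity obey the once-subtracted equation of Ref.~\cite{Source},
\begin{equation}\label{eq:once}
\F(s)=\Omega(s)\biggl\{a+\frac{s}{\pi}\int_4^\infty\frac{dv}{v}\frac{\sin\delta(v)\,\hat\F(v)}{|\Omega(v)|(v-s)}\biggr\}~,
\end{equation}
with $\Omega$ the Omn\`es function. Solutions that are merely bounded obey its twice-subtracted version.

\paragraph{Phase shifts.}
We specify $\delta$ in $N/D$ form,
\begin{equation}\label{eq:ND}
\frac1{\Omega(s)}=D(s)=1-cs-E(s)~,\qquad E(s)=\frac{s}{\pi}\int_4^\infty dv\,\frac{\sigma^3(v)\,n(v)}{v-s}~.
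\end{equation}
We call the phase shift \emph{admissible} if $c>0$, $D(4)>0$, and $n$ is analytic off $(-\infty,0]$, positive on $[4,\infty)$, and bounded by a multiple of $(1+|s|)^{-1/2}$.

We will use a standard estimate for Cauchy integrals~\cite{Musk}.
\begin{itemize}
\item[(C)] Let a continuously differentiable density on $[4,\infty)$ vanish at threshold and be $O(v^{-\beta})$, with derivative $O(v^{-\beta-1})$, where $0<\beta\neq1$. Then its Cauchy integral is H\"older continuous up to both rims of the cut and is $O(|s|^{-\min(\beta,1)})$.
\end{itemize}
In particular $E=O(|s|^{1/2})$. The function $D$ has no zeros, because $\im D<0$ in the upper half-plane and on the upper rim, and $D$ decreases on $(-\infty,4]$. Hence $1/D$ is the Omn\`es function of $\delta=-\arg D$, this phase tends to $\pi$, and
\begin{equation}\label{eq:n}
\sin\delta/|\Omega|=s\,\sigma^3\,n~.
\end{equation}

\paragraph{Complex decay mass.}
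The endpoints $t_\pm$ are the roots of $st(M^2+3-s-t)=(M^2-1)^2$. Read this as a quadratic equation for $M^2-1$ at fixed $s,t\geq4$. Its discriminant is $st(s-4)(t-4)\geq0$, and both roots are positive. For $M^2\notin[1,\infty)$ the endpoints therefore never touch the cut. Moreover $\lambda$ vanishes only at $M^2=(\sqrt s\pm1)^2$, so $\hat\F$ is analytic along $[4,\infty)$.

Let $\A_\alpha$, $0\leq\alpha<1$, be the Banach space of functions analytic off the cut and continuous up to each rim, with norm $\sup(1+|s|)^\alpha|\F(s)|$. At large $s$ the path in Eq.~(\ref{eq:unit}) is a segment from about $-s$ to about $0$. Thus $\F\in\A_\alpha$ gives $\hat\F=O(s^{-\alpha})$, and Cauchy's inequality gives $\hat\F'=O(s^{-\alpha-1})$. In the same way $\F(t)=1/(t'-t)$ with $t'\geq4$ gives $|\hat\F(s)|\leq{\rm const}/(s+t')$. The constants are locally uniform in $M^2$.

We move the subtraction to a point $s_1$ with $\im s_1>0$ and define
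\begin{equation}\label{eq:K}
(K\F)(s)=(s-s_1)\,\Omega(s)\,\chi(s)~,\quad
\chi(s)=\frac1\pi\int_4^\infty dv\,h(v)\frac{v\sigma^3\hat\F(v)}{v-s}~,\quad h(s)=\frac{n(s)}{s-s_1}~.
\end{equation}
Equation~(\ref{eq:once}) then reads $\F=C\,\Omega+K\F$, with a new constant $C$ in place of $a$. This does not change the set of solutions. Its purpose is that the factor $s-s_1$ can cancel the $\rho$ peak of $\Omega$.

\paragraph{A regular form of the equation.}
On the triangle $x,y>0$, $z=1-x-y>0$, put
\begin{equation}
A=\frac{xy}{z}~,\qquad B=xM^2+y-\frac{x+y}{z}~,
\end{equation}
and define
\begin{equation}\label{eq:Y}
Y_\F(s,s')=\frac{12}{\pi}\int dx\,dy\,A\int_0^1d\xi\;\F\Bigl(A\,[\xi s+(1-\xi)s']+B\Bigr)~.
\end{equation}
If $s$, $s'$ and $M^2$ lie in the upper half-plane, so does the argument of $\F$. We claim that in this case, for $\F\in\A_\alpha$ with $\alpha>0$,
\begin{equation}\label{eq:key}
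\frac1\pi\int_4^\infty dv\,\frac{v\sigma^3(v)\,\hat\F(v)}{(v-s)(v-s')}=Y_\F(s,s')~.
\end{equation}

We first prove this for $\F(t)=1/(t'-t)$, $t'\geq4$, and real $M^2<1$. In this case it equates the dispersive and Feynman-parameter forms of a triangle graph. Write $t'-As-B=A(s_*-s)$. With $\hat x=x/(x+y)$ and $\hat z=z/(1-z)$,
\begin{equation}\label{eq:sstar}
s_*=\frac{1+\hat z\,[t'+\hat x(1-M^2)]+\hat z^2t'}{\hat x(1-\hat x)}>4~.
\end{equation}
The $\xi$ integral in Eq.~(\ref{eq:Y}), multiplied by $A$, equals $\int_{s_*}^\infty dv/[(v-s)(v-s')]$. We must therefore show that the region $s_*<v$ has area $v\sigma^3\hat\F(v)/12$.

At fixed $z$ the region is given by
\begin{equation}
v\,x^2-[v(1-z)+z(M^2-1)]\,x+zt'+(1-z)^2<0~.
\end{equation}
The discriminant of this quadratic is $v^2\sigma^2(1-2\gamma\zeta+\zeta^2)$, where $\zeta=z\lambda^{1/2}/(v\sigma)$ and $\gamma=(2t'-t_+-t_-)/\kappa>1$, and all kinematic functions are taken at $v$. By Eq.~(\ref{eq:sstar}), the sections stay away from the edges $x=0$ and $y=0$ and shrink as $z$ grows. Each section is thus the whole interval between the roots, and the region ends at the first zero of the discriminant. Its area is
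\begin{equation}
\frac{v\sigma^3}{\kappa}\int_0^{\gamma-\sqrt{\gamma^2-1}}d\zeta\,\sqrt{1-2\gamma\zeta+\zeta^2}
=\frac{v\sigma^3}{4\kappa}\Bigl[2\gamma-(\gamma^2-1)\log\frac{\gamma+1}{\gamma-1}\Bigr]~.
\end{equation}
Direct integration of Eq.~(\ref{eq:unit}) gives $3/\kappa$ times the same bracket for $\hat\F(v)$, as required.

Both sides of Eq.~(\ref{eq:key}) are analytic for $\im M^2>0$ and continuous down to real $M^2<1$. On the left this follows from the bound on $\hat\F$, and on the right from the fact that the integrand is at most $1/\min(\im s,\im s')$. The identity therefore extends to $\im M^2>0$. A general $\F\in\A_\alpha$ is a superposition of such poles with a density that is $O(t'^{-\alpha})$, hence in $L^p$ for $p>1/\alpha$. The order of integration may be exchanged on the left by the same bound on $\hat\F$. On the right, H\"older's inequality bounds the absolute value of the inner integrals by a multiple of $A^{1-1/p}$, and this is integrable because
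\begin{equation}\label{eq:mellin}
\int dx\,dy\,A^q=\frac{\Gamma(1+q)^2\,\Gamma(1-q)}{\Gamma(3+q)}=\frac{\pi q}{(q+1)(q+2)\sin\pi q}~,\qquad|\re q|<1~.
\end{equation}
This proves Eq.~(\ref{eq:key}).

Next we include the factor $h$. Let $H^p$ be the Hardy space of the upper half-plane, normed by the $L^p$ norm on the real axis~\cite{Duren}. As a function of $s'$, the left side of Eq.~(\ref{eq:key}) is the Cauchy integral of an $L^p$ density. It therefore belongs to the Hardy spaces of both half-planes, and $2\pi i\,\chi(s)$ is the integral of $h$ times its jump. The boundary value from below does not contribute, since $h$ is analytic and $O(|s|^{-3/2})$ in the lower half-plane. We arrive at
\begin{equation}\label{eq:regular}
(K\F)(s)=(s-s_1)\,\Omega(s)\int_{-\infty}^\infty\frac{ds'}{2\pi i}\,h(s'-i0)\,Y_\F(s,s')~.
\end{equation}
This form needs $\F$ only in the closed upper half-plane, and the decay mass enters only through the shift $B$. We use it to define $K$ on $H^p$, $1<p<\infty$, for all $\im M^2\geq0$.

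To see that this is well defined, note that a dilation by $A(1-\xi)$ multiplies the $H^p$ norm by $[A(1-\xi)]^{-1/p}$, while a shift with nonnegative imaginary part does not increase it. Minkowski's inequality and Eq.~(\ref{eq:mellin}) then give $\|Y_\F(s,\cdot)\|_p\leq C_p\|\F\|_p$, with $C_p$ finite and $C_2=16/5$. By H\"older's inequality, with $1/p+1/p'=1$,
\begin{equation}\label{eq:sup}
\sup_{\im s\geq0}|K\F(s)|\leq\frac{C_p}{2\pi}\,S\,\|h\|_{p'}\|\F\|_p~,\qquad S=\sup_{\im s\geq0}|(s-s_1)\Omega(s)|~.
\end{equation}
We need one more estimate. By Eq.~(\ref{eq:Y}), $(s'-s)Y_\F(s,s')=X(s')-X(s)$ with $X(s)=(s-s_1)Y_\F(s,s_1)$. The term $X(s)$ integrates to zero against $h(s')/(s'-s)$. Hence $\chi$ is the orthogonal projection of $n(s-i0)\,Y_\F(s,s_1)$ onto $H^2$, and
\begin{equation}\label{eq:H4}
\|K\F\|_2\leq C_4\,S\,\|n\|_4\,\|\F\|_4~.
\end{equation}
Translations act continuously on $H^p$. By dominated convergence, $K\F$ is therefore continuous in $s$, and it is continuous in $M^2$ in the norms on the left of Eqs.~(\ref{eq:sup}) and~(\ref{eq:H4}), up to and including real $M^2$.

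\paragraph{A bound that is independent of the decay mass.}
Write $\F\in H^2$ as $\F(t)=\int_0^\infty dT\,\tilde\F(T)e^{iTt}$, and put $h(s)=i\int_0^\infty du\,w(u)e^{-ius}$ in the lower half-plane. Plancherel's theorem on horizontal lines gives
\begin{equation}\label{eq:L}
L\equiv\int_0^\infty\frac{du}{u}\,|w(u)|^2=\frac1\pi\int_{\im s<0}d^2s\,\Bigl|\frac{n(s)}{s-s_1}\Bigr|^2<\infty~.
\end{equation}
Insert $e^{iTt}$ into Eq.~(\ref{eq:Y}) and substitute $T'=\xi AT$. The $s'$ integral in Eq.~(\ref{eq:regular}) then yields $w(AT-T')$, so that $\tilde\chi(T')=\int dT\,k(T',T)\tilde\F(T)$ with
\begin{equation}\label{eq:kernel}
k(T',T)=\frac{12}{\pi T}\int_{AT>T'}dx\,dy\;w(AT-T')\,e^{iBT}~.
\end{equation}
All integrals converge absolutely if $\im s>0$ and $\tilde\F$ is continuous with compact support in $(0,\infty)$. The formula extends to $H^2$ by Eq.~(\ref{eq:sup}) and the bound we now derive.

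The decay mass appears only in $e^{iBT}$, which has modulus at most one. Set $T'=\tau T$ and apply Minkowski's inequality in $L^2(dT/T)$. The norm of $w((A-\tau)T)$ in this space is $\sqrt L$ for every $A>\tau$, so
\begin{equation}
\int dT'dT\,|k|^2\leq L\int_0^\infty d\tau\,\mathcal G(\tau)^2~,\qquad\mathcal G(\tau)=\frac{12}{\pi}\int_{A>\tau}dx\,dy~.
\end{equation}
By Eq.~(\ref{eq:mellin}), the Mellin transform of $\mathcal G$ is $12/[(q+1)(q+2)\sin\pi q]$. On the line $q=1/2+i\nu$ its modulus is at most $(16/5)/\cosh\pi\nu$. Plancherel's theorem gives
\begin{equation}
\int_0^\infty d\tau\,\mathcal G^2\leq\frac1{2\pi}\Bigl(\frac{16}5\Bigr)^2\int_{-\infty}^\infty\frac{d\nu}{\cosh^2\pi\nu}=\Bigl(\frac{16}{5\pi}\Bigr)^2~.
\end{equation}
Multiplication by $(s-s_1)\Omega$ has norm $S$. Thus $K$ is a Hilbert--Schmidt operator on $H^2$, and
\begin{equation}\label{eq:bound}
\|K\|\leq\|K\|_{\rm HS}\leq\vartheta\equiv\frac{16}{5\pi}\,S\sqrt L\qquad\mbox{for all}\quad\im M^2\geq0~.
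\end{equation}
The estimate used only absolute values, so it also provides a majorant of $k$ that is independent of $M^2$. Consequently $K$ is continuous in $M^2$ in the Hilbert--Schmidt norm, and analytic for $\im M^2>0$. The Riemann--Lebesgue lemma, applied to the factor $e^{ixM^2T}$, shows in addition that $\|K\|_{\rm HS}\to0$ as $|M^2|\to\infty$.

\paragraph{Solutions with one and two subtractions.}
Let $G_0=-cs\,\Omega-1=(E-1)\Omega$, which lies in $\A_{1/2}\subset H^4$. Wherever $1-K$ is invertible on $H^2$, define
\begin{equation}\label{eq:basis}
\F_a=(1-K)^{-1}\Omega~,\qquad\F_b=1+3G_0+3(1-K)^{-1}KG_0~.
\end{equation}
Our main result is the following.

\medskip\noindent{\itshape Let the phase shift be admissible, with $\vartheta<1$ for some $s_1$.
\begin{enumerate}
\item For $\im M^2>0$, the solutions of Eq.~(\ref{eq:unit}) in $\A_0$ are exactly the linear combinations of $\F_a$ and $\F_b$. Those that vanish at infinity, i.e.\ the solutions of Eq.~(\ref{eq:once}), are the multiples of $\F_a$.
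\item For every real $M^2$, the limit $\epsilon\to0^+$ of $\F_a$ and $\F_b$ exists uniformly in $\im s\geq0$ and is given by Eq.~(\ref{eq:basis}).
\item At every mass, the iteration $\F^{(0)}=\Omega$, $\F^{(j+1)}=\Omega+K\F^{(j)}$ satisfies
\begin{equation}\label{eq:error}
\sup_{\im s\geq0}\bigl|\F_a(s)-\F^{(j)}(s)\bigr|\leq\frac{8}{5\pi}\,S\,\|h\|_2\,\|\Omega\|_2\;\frac{\vartheta^j}{1-\vartheta}~.
\end{equation}
\end{enumerate}}

For existence in the first statement, we must show that $\F_a$ and $\F_b$ extend to the whole cut plane. If $\F\in\A_{3/4}$, the density in Eq.~(\ref{eq:K}) is $O(v^{-5/4})$. By (C), $K$ maps the unit ball of $\A_{3/4}$ to an equicontinuous family that is uniformly $O(1/|s|)$. By the Arzel\`a--Ascoli theorem $K$ is compact on $\A_{3/4}$. Since $\A_{3/4}\subset H^2$, the operator $1-K$ is injective there, and by the Fredholm alternative it is bijective. Both $\Omega$ and $KG_0$ lie in $\A_{3/4}$, the latter by (C) with $\beta=3/4$. Hence so do $\F_a$ and $(1-K)^{-1}KG_0$.

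For uniqueness, let $\F\in\A_0$ solve Eq.~(\ref{eq:unit}). By (C), the integral term in Eq.~(\ref{eq:once}) is $O(|s|^{1/2})$. It has the same discontinuity as $\F/\Omega$, so by Liouville's theorem the two differ by a linear polynomial. Thus $\F=\F_\infty+G$ with a constant $\F_\infty$ and $G\in\A_{1/2}$. Now $\hat1=2$ and ${\rm disc}\,G_0=2i(G_0+1)\sin\delta\,e^{-i\delta}$. In terms of $G_1=G-3\F_\infty G_0$, Eq.~(\ref{eq:unit}) is therefore equivalent to
\begin{equation}
{\rm disc}\,G_1=2i\,\{G_1+\hat G\}\sin\delta\,e^{-i\delta}~.
\end{equation}
By Liouville's theorem again, this is equivalent to $G_1=C\,\Omega+KG$. The right side lies in $H^2$, and $(1-K)G_1=C\,\Omega+3\F_\infty KG_0$. Hence $\F=C\F_a+\F_\infty\F_b$. Read backwards, the same steps show that every such combination is a solution.

For the second statement, $(1-K)^{-1}$ and $KG_0$ are continuous in $M^2$, so $\F_a$ and $R=(1-K)^{-1}KG_0$ are continuous in $H^2$. The relations $\F_a=\Omega+K\F_a$ and $R=KG_0+KR$, together with Eq.~(\ref{eq:sup}), make this continuity uniform in $s$. The third statement follows from $\F_a-\F^{(j)}=K^{j+1}\F_a$, with Eq.~(\ref{eq:sup}) for one factor of $K$ and Eq.~(\ref{eq:bound}) for the others. This completes the proof.

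We add three remarks. First, one may read the $i\epsilon$ prescription as a limit of the integral in Eq.~(\ref{eq:once}) at fixed $\F$. Such an $\F$ is $O(1/|s|)$, but singular at the pseudothreshold on the lower rim. Equation~(\ref{eq:key}) still applies, because at fixed $\epsilon$ both of its sides are analytic in $t'$ slightly below the cut, so the Cauchy contour can bypass that point. Any solution in this sense obeys $\F=C\,\Omega+K\F$ and is again a multiple of $\F_a$.

Second, $\F_a\to\Omega$ in $H^2$ as $M\to\infty$. This proves the decoupling of crossed-channel rescattering noted in Ref.~\cite{Stamen}.

Third, the first two statements used only that $1-K$ is invertible. For any admissible phase shift, the determinant $\det_2(1-K)$~\cite{Simon} is bounded and analytic for $\im M^2>0$, continuous up to the real axis, and tends to one at infinity. Its real zeros form a compact set of measure zero~\cite{Duren}. Even if $\vartheta\geq1$, existence and uniqueness hold at all real masses outside this set.

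\paragraph{The physical phase shift.}
We now show that $\vartheta<1$ for the physical $\rho$ resonance. Take
\begin{equation}\label{eq:model}
n(s)=\frac{n_0}{1+\sqrt s/\ell}~,\qquad r=\frac{n_0}{c}~,\qquad\mu(s)=\frac{s\sigma^3(s)}{1+\sqrt s/\ell}\,\theta(s-4)~,
\end{equation}
with $\ell>2$. To find $\re E$ on the cut, write $n=n_0\ell(\ell-\sqrt s)/(\ell^2-s)$ and use
\begin{equation}
s\,{\rm P}\!\!\int_4^\infty\!\frac{\sigma^3\,dv}{v(v-s)}=\frac83-\frac8s-g(s)~,\quad
\frac s\pi\,{\rm P}\!\!\int_4^\infty\!\frac{\sqrt v\,\sigma^3\,dv}{v(v-s)}=3-\frac8s~,\quad
g=\sigma^3\log\frac{1+\sigma}{1-\sigma}~.
\end{equation}
Partial fractions give $\re E=n_0(\Phi/\pi-8/\pi+8/\ell)$, where $\Phi(s)=[g(\ell^2)-g(s)]/(1/s-1/\ell^2)$. We take $\ell$, $r$ and the zero $M_\rho^2$ of $\re D$ as parameters, which fixes $c$ and $n_0$. Then
\begin{equation}\label{eq:cot}
\cot\delta=\frac{M_\rho^2-s}{s\sigma^3}\,Q(s)~,\qquad
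Q(s)=\Bigl(1+\frac{\sqrt s}{\ell}\Bigr)\Bigl[\frac1r+\frac{\Phi(s)-\Phi(M_\rho^2)}{\pi(s-M_\rho^2)}\Bigr]~.
\end{equation}

We compare this with the Roy-constrained fit of Ref.~\cite{Madrid}. Below the $K\bar K$ threshold that fit has the same form, with
\begin{equation}\label{eq:madrid}
Q(s)=4\biggl[\frac{2M_\pi^3}{M_\rho^2\sqrt s}+B_0+B_1\frac{\sqrt s-\sqrt{\bar s-s}}{\sqrt s+\sqrt{\bar s-s}}\biggr]~,
\end{equation}
$B_0=1.043(11)$, $B_1=0.19(5)$, $\sqrt{\bar s}=1.05$~GeV and $M_\rho=773.6$~MeV. We use the same $M_\rho$, $M_\pi=139.57$~MeV, and
\begin{equation}\label{eq:par}
\ell=2~{\rm GeV}~,\qquad1/r=2.55~.
\end{equation}
Table~\ref{tab:phase} shows the result. Every difference is smaller than the uncertainty obtained by adding the errors from $B_0$ and $B_1$ in quadrature.

\begin{table}[t]
\centering
\begin{tabular}{lccccccc}
\hline
$\sqrt s$ [GeV] & 0.4 & 0.5 & 0.6 & 0.7 & 0.8 & 0.9 & 0.99\\
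\hline
$Q$, Eq.~(\ref{eq:cot}) & 3.90 & 3.99 & 4.08 & 4.18 & 4.28 & 4.39 & 4.48\\
$Q$, Eq.~(\ref{eq:madrid}) & 3.95 & 4.02 & 4.10 & 4.18 & 4.28 & 4.40 & 4.57\\
$\delta$ [deg], Eq.~(\ref{eq:cot}) & 1.97 & 5.87 & 14.39 & 39.81 & 108.66 & 143.14 & 153.17\\
$\delta$ [deg], Eq.~(\ref{eq:madrid}) & 1.95 & 5.82 & 14.34 & 39.80 & 108.65 & 143.22 & 153.61\\
\hline
\end{tabular}
\caption{The phase shift with the parameters~(\ref{eq:par}), compared with the fit of Ref.~\cite{Madrid}.}
\label{tab:phase}
\end{table}

The constant $S$ is bounded by two convexity arguments. First, $g=2\sum_{j\geq0}(1-4/s)^{j+2}/(2j+1)$ is convex in $1/s$, and $-\Phi$ is its difference quotient in that variable. So $\Phi$ increases with $s$. Since $E$ also increases below threshold, $D(4)>0$ and $|\re D|\geq c\,|s-M_\rho^2|$ on the whole real axis.

Second, $\mu^2$ is convex on the real axis. It is continuously differentiable at threshold, and above threshold, with $\varepsilon=\sqrt s/(\ell+\sqrt s)$,
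\begin{equation}
\frac{s^2(\mu^2)''}{\mu^2}=6(\sigma^{-2}-1)(\sigma^{-2}-\varepsilon)+\frac12(1-\varepsilon)(4-3\varepsilon)>0~.
\end{equation}
Thus $\mu^2$ lies above its tangent at $M_\rho^2$. Let $\mu_\rho$ and $\mu_\rho'$ be the value and slope of $\mu$ at that point. Since $\im D=-c\,r\mu$, we have for all real $s$
\begin{equation}
|D(s)|^2/c^2\geq(s-M_\rho^2)^2+r^2\mu_\rho^2+2r^2\mu_\rho\mu_\rho'\,(s-M_\rho^2)=|s-s_1|^2~,
\end{equation}
provided we choose
\begin{equation}
s_1=x_1+i\eta~,\qquad x_1=M_\rho^2-r^2\mu_\rho\mu_\rho'~,\qquad\eta=r\mu_\rho\sqrt{1-r^2\mu_\rho'^2}~.
\end{equation}
By the maximum principle, $S\leq1/c$.

To bound $L$, let $\varrho=|s-x_1|$. In the lower half-plane $|s-s_1|^2\geq\varrho^2+\eta^2$ and $|1+\sqrt s/\ell|^2\geq1+\max(\varrho-x_1,0)/\ell^2$. Therefore
\begin{equation}
\frac{L}{n_0^2}\leq\int_0^{x_1}\frac{\varrho\,d\varrho}{\varrho^2+\eta^2}+\int_{x_1}^\infty\frac{\ell^2\,d\varrho}{\varrho\,(\varrho+\ell^2-x_1)}~,
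\end{equation}
and we obtain
\begin{equation}\label{eq:theta}
\vartheta\leq\frac{16\,r}{5\pi}\biggl[\log\frac{|s_1|}{\eta}+\frac{\ell^2}{\ell^2-x_1}\log\frac{\ell^2}{x_1}\biggr]^{1/2}~.
\end{equation}
The parameters~(\ref{eq:par}) give $\mu_\rho=0.3501$~GeV$^2$, $\mu_\rho'=0.6347$ and $s_1=(0.5643+0.1330\,i)$~GeV$^2$. The two terms in the bracket are $1.473$ and $2.280$, and the prefactor is $0.3994$. Hence
\begin{equation}
\vartheta<0.78~.
\end{equation}
With $\|h\|_2\leq n_0\sqrt{\pi/\eta}$ and $\|\Omega\|_2\leq\sqrt{\pi/\eta}/c$, the error~(\ref{eq:error}) is at most $3\times0.78^j\,|\Omega(M_\rho^2)|$.

For this phase shift, the shape of the once-subtracted Dalitz distribution is thus uniquely determined for the $\omega$, the $\phi$, and a vector source of any other mass. The conclusion does not hinge on the precise parameters. Those in Eq.~(\ref{eq:par}) correspond to a width $\Gamma_\rho=1/(M_\rho\,\delta'(M_\rho^2))$ of about 147~MeV. For $1/r=2$, a width of about 180~MeV, Eq.~(\ref{eq:theta}) still gives $\vartheta<0.96$. We have not established $\vartheta<1$ for other continuations of the phase above 1~GeV, and piecewise defined phases are not admissible in our sense.

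\section{Solving the dispersion relation for the $\omega/\phi\to\pi^0\gamma^*$ transition form factor}

With two-pion intermediate states, and with the pion vector form factor represented by $\Omega$ as in Refs.~\cite{TFF,JPAComega,JPACphi}, the transition form factor is
\begin{equation}\label{eq:TFFdr}
f_{V\pi^0}(s)=f_{V\pi^0}(0)+\frac{s}{96\pi^2}\int_4^\infty dv\,\frac{\sigma^3(v)\,f_1(v)\,\Omega^*(v)}{v-s}~,\qquad f_1=\F+\hat\F~.
\end{equation}
At physical masses the partial wave $f_1$ carries the non-integrable pseudothreshold singularity. It can be eliminated.

Let $\im M^2>0$, and let $\F$ be any combination of $\F_a$ and $\F_b$. Put $\Delta={\rm disc}\,\F/(2i)$. Equations~(\ref{eq:unit}) and~(\ref{eq:n}) give $\Delta=v\sigma^3n\,f_1\Omega^*$. For the numerator~(\ref{eq:model}) this means
\begin{equation}
\sigma^3f_1\Omega^*=\frac{\Delta(v)}{n_0}\Bigl(\frac1v+\frac1{\ell\sqrt v}\Bigr)~.
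\end{equation}
Cauchy's theorem for $\F(s)/s$ and for $\F(s)/\sqrt s$, the latter with an additional cut along the negative axis, yields
\begin{align}
\frac s\pi\int_4^\infty\frac{\Delta(v)\,dv}{v(v-s)}&=\F(s)-\F(0)~,\\
\frac1\pi\int_4^\infty\frac{\Delta(v)\,dv}{\sqrt v\,(v-s)}&=\frac{\F(s)}{\sqrt s}-\frac1\pi\int_0^\infty\frac{\F(-v)\,dv}{\sqrt v\,(v+s)}~.
\end{align}
Inserting both into Eq.~(\ref{eq:TFFdr}), we find
\begin{equation}\label{eq:TFF}
f_{V\pi^0}(s)=f_{V\pi^0}(0)+\frac1{96\pi n_0}\biggl\{\Bigl(1+\frac{\sqrt s}{\ell}\Bigr)\F(s)-\F(0)-\frac{s}{\pi\ell}\int_0^\infty\frac{\F(-v)\,dv}{\sqrt v\,(v+s)}\biggr\}~.
\end{equation}

For $s>0$ the remaining integral is regular, and its kernel is positive with total weight $\sqrt s/\ell$. Since $\F$ converges uniformly as $\epsilon\to0^+$, the form factor has a limit at every real decay mass. The limit is given by Eq.~(\ref{eq:TFF}) and is continuous on the upper rim, including at the pseudothreshold. Replacing $\F$ in Eq.~(\ref{eq:TFF}) by an approximation $\F_{\rm app}$ changes $f_{V\pi^0}(s)$ by at most
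\begin{equation}
\frac{1}{48\pi\,n(s)}\,\sup_{\im s'\geq0}|\F(s')-\F_{\rm app}(s')|~.
\end{equation}
The error bound~(\ref{eq:error}) therefore carries over to the form factor.

Equation~(\ref{eq:TFF}) also bears on the steep rise of the NA60 data near 0.6~GeV~\cite{NA60}, which dispersive calculations do not reproduce~\cite{Source,JPAComega,Caprini}. The last term is analytic along the whole positive axis. Each derivative of $s/(v+s)$ has a fixed sign, so each derivative of that term is no larger in modulus than the corresponding derivative of $\sqrt s/\ell$ times $\sup_{v\geq0}|\F(-v)|$. Whatever the subtraction constants, a sharp timelike structure in the form factor must therefore be present in $\F(s)$, and hence in the complex $\omega\to3\pi$ amplitude. This does not explain the data. It does show that, for the phase shift~(\ref{eq:model}), the elastic equations with at most two subtractions have no further solution in which an explanation could be sought.

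\begin{thebibliography}{99}
\bibitem{KT} N.~N.~Khuri and S.~B.~Treiman, Phys.\ Rev.\ {\bf 119} (1960) 1115.
\bibitem{Source} S.~P.~Schneider, B.~Kubis and F.~Niecknig, arXiv:1212.0654.
\bibitem{V3pi} F.~Niecknig, B.~Kubis and S.~P.~Schneider, Eur.\ Phys.\ J.\ C {\bf 72} (2012) 2014.
\bibitem{TFF} S.~P.~Schneider, B.~Kubis and F.~Niecknig, Phys.\ Rev.\ D {\bf 86} (2012) 054013.
\bibitem{JPAComega} M.~Albaladejo {\it et al.} (JPAC), arXiv:2006.01058.
\bibitem{JPACphi} A.~Garc\'ia-Lorenzo {\it et al.} (JPAC), arXiv:2505.15309.
\bibitem{Stamen} D.~Stamen, T.~Isken, B.~Kubis, M.~Mikhasenko and M.~Niehus, arXiv:2212.11767.
\bibitem{AL} A.~V.~Anisovich and H.~Leutwyler, Phys.\ Lett.\ B {\bf 375} (1996) 335.
\bibitem{Bernard} V.~Bernard, S.~Descotes-Genon, M.~Knecht and B.~Moussallam, arXiv:2403.17570.
\bibitem{NK} F.~Niecknig and B.~Kubis, arXiv:1509.03188.
\bibitem{Pasquier} R.~Pasquier and J.~Y.~Pasquier, Phys.\ Rev.\ {\bf 170} (1968) 1294.
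\bibitem{Guo} P.~Guo, I.~V.~Danilkin and A.~P.~Szczepaniak, arXiv:1409.8652.
\bibitem{AP} I.~J.~R.~Aitchison and R.~Pasquier, Phys.\ Rev.\ {\bf 152} (1966) 1274.
\bibitem{GR} J.~Gasser and A.~Rusetsky, arXiv:1809.06399.
\bibitem{BK} J.~B.~Bronzan and C.~Kacser, Phys.\ Rev.\ {\bf 132} (1963) 2703.
\bibitem{Musk} N.~I.~Muskhelishvili, {\it Singular Integral Equations}, Noordhoff, 1953.
\bibitem{Duren} P.~L.~Duren, {\it Theory of $H^p$ Spaces}, Academic Press, 1970.
\bibitem{Simon} B.~Simon, {\it Trace Ideals and Their Applications}, 2nd ed., AMS, 2005.
\bibitem{Madrid} R.~Garc\'ia-Mart\'in {\it et al.}, Phys.\ Rev.\ D {\bf 83} (2011) 074004.
\bibitem{NA60} R.~Arnaldi {\it et al.} (NA60), Phys.\ Lett.\ B {\bf 677} (2009) 260; {\bf 757} (2016) 437.
\bibitem{Caprini} I.~Caprini, arXiv:1505.05282.
\end{thebibliography}

\end{document}
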